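\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Ba}{\boldsymbol{a}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\BN}{\boldsymbol{N}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\BPhi}{\boldsymbol{\Phi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Liouville-type theorems for viscous surface waves]
{Liouville-type theorems for viscous surface waves in a layer of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unforced free boundary Navier--Stokes system for a horizontally infinite layer under gravity, with the no-slip condition on the bottom. We prove that a traveling wave is at rest if its velocity, height and slope are bounded and its depth is bounded below. This holds in two and three dimensions with or without surface tension, and in all dimensions with surface tension. In these cases it excludes the unforced traveling waves in H\"older spaces whose existence was left open by Leoni and Tice. Under a further bound on a material derivative of the velocity, we show that bounded ancient solutions are at rest and that bounded global solutions relax uniformly in space. No smallness, decay, symmetry or periodicity is assumed, and the bottom need not be flat. The main step is a Saint-Venant type estimate on parabolic cylinders, which follows from the local energy balance, the conservation of mass and the Nash--Moser theorem.
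\end{abstract}

\keywords{Liouville-type theorem, free boundary Navier--Stokes system, traveling waves, ancient solutions, Saint-Venant estimate}
\subjclass[2020]{35B53, 35Q30, 35R35, 35C07, 76D33}

\maketitle

\section{Introduction and Main Results}

A dissipative system without external forces has no traveling waves of finite energy. Bounded waves are a different matter, because they can draw energy from infinity, as the fronts of reaction-diffusion equations do. To exclude them is to prove a Liouville-type theorem. This paper is concerned with such theorems for a layer of viscous incompressible fluid with a free surface.

Let $n\geq 2$ and $d=n-1$, and write points of $\R^n$ as $(x,z)\in\R^d\times\R$. The fluid occupies
\[
\Omega(t)=\{(x,z):\ b(x)<z<h(x,t)\},
\]
where the bottom $b\in C^1(\R^d)$ is given. With density, viscosity and gravity normalized to one, the motion is governed by
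\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\Bu+(\Bu\cdot\nabla)\Bu-\Delta\Bu+\nabla P=0,\qquad \nabla\cdot\Bu=0 &&\text{in }\Omega(t),\\
&(PI-2\D\Bu)\BN=(h-\sigma\cH)\BN,\qquad \partial_th=\Bu\cdot\BN &&\text{on }\{z=h\},\\
&\Bu=0&&\text{on }\{z=b\}.
\end{aligned}
\right.
\end{equation}
Here $\Bu=(\Bu',u^n)$ is the velocity, $P-z$ is the pressure, $\sigma\geq0$ is the coefficient of surface tension, and
\[
\D\Bu=\tfrac12\big(\nabla\Bu+(\nabla\Bu)^T\big),\qquad \BN=(-\nabla h,1),\qquad \cH=\nabla\cdot\frac{\nabla h}{|\BN|}.
\]
All solutions are classical, that is, $\Bu$ and $h$ are $C^2$ and $P$ is $C^1$ up to the boundary. We call a solution \emph{bounded} if, for some $M\geq1$,
\begin{equation}\label{bounds}
|\Bu|\leq M,\qquad |b|+|h|\leq M,\qquad |\nabla b|+|\nabla h|\leq M,\qquad h-b\geq M^{-1}.
\end{equation}
It is \emph{at rest} if $\Bu\equiv0$ and $P\equiv h$ is a constant. It is a \emph{traveling wave} with velocity $c\in\R^d$ if $c\cdot\nabla b=0$ and $(\Bu,P,h)$ depends on $(x,t)$ only through $x-ct$. This includes waves of any speed over a flat bottom and steady flows over any bottom.

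The initial value problem for \eqref{NS} is well understood for small data which decay at infinity. Global solutions with surface tension were constructed by Beale \cite{Beale}, and their decay over a flat bottom was proved by Beale and Nishida \cite{BealeNishida}. For the problem without surface tension we refer to Guo and Tice \cite{GT} and Wang \cite{Wang}, and for films with large variations of thickness in the long-wave regime to \cite{Film}.

The first viscous traveling waves were constructed by Leoni and Tice \cite{LT}, for $\sigma>0$ and $n\geq2$ and for $\sigma=0$ and $n=2$. They are sustained by a moving force or surface stress. Forced waves have since been obtained in periodic and inclined geometries \cite{KT}, at slow and zero speed \cite{ST1}, and with large amplitude \cite{BN}. On an inclined plane gravity alone is enough: Stevenson and Tice \cite{ST2} constructed bores, with Navier slip on the bottom, and Abraham and Wheeler \cite{AW} obtained global curves of roll waves.

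For a horizontal layer, Leoni and Tice showed by the energy identity that an unforced traveling wave in $L^2$-based Sobolev spaces is at rest. They pointed out in \cite[Section 1.1]{LT} that the argument depends on this integrability, and that it leaves open the existence of unforced waves in other classes, such as H\"older spaces. We know of no later result which decides this question. The general theory of Gallay and Slijep\v{c}evi\'c \cite{GS} for dissipative systems of infinite energy excludes time-periodic motions when there are at most two unbounded directions. It cannot exclude traveling waves, since it also applies to equations which have fronts.

Our first result answers the question in the physical dimensions and in all the cases covered by the existence theory of \cite{LT}.

\begin{theorem}\label{thm1}
Let $(\Bu,P,h)$ be a bounded traveling wave of \eqref{NS} with any velocity $c\in\R^d$. Then it is at rest, provided that one of the following holds:
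\begin{enumerate}
\item[(a)] $n\in\{2,3\}$ and $\sigma\geq0$;
\item[(b)] $n\geq2$ and $\sigma>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $M$ is arbitrary. No bound is imposed on the pressure, the velocity gradient or the curvature, and no limits are prescribed at infinity. In particular, a horizontal layer with a no-slip bottom carries no bounded bores, whether their fronts are straight or curved. The case $\sigma=0$, $n\geq4$ is not treated here.
\end{remark}

\begin{remark}
The bound on $|b|+|h|$ cannot be replaced by a bound on the depth. If $b$ is a nonconstant linear function, the uniform shear flow down the incline (see \cite{KT}) is a steady solution of constant depth which satisfies all the other conditions in \eqref{bounds}.
\end{remark}

Traveling waves are special \emph{ancient} solutions, that is, solutions defined for all $t\leq0$. For the Navier--Stokes system in the whole space, bounded ancient solutions were classified by Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} in two dimensions and in some axisymmetric cases. For the free boundary problem we obtain a classification in three dimensions without any symmetry. Let $D_t=\partial_t+\Bu\cdot\nabla$. Whenever we assume a bound on $D_t^k\Bu$, this derivative is understood to exist and to be continuous.

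\begin{theorem}\label{thm2}
Let $(\Bu,P,h)$ be a bounded ancient solution of \eqref{NS}. Then it is at rest, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $n\in\{2,3\}$, $\sigma\geq0$ and $|D_t^2\Bu|\leq M$;
\item[(b)] $n\geq2$, $\sigma>0$ and $|D_t^k\Bu|\leq M$ for some integer $k>\frac{n+1}{2}$.
\end{enumerate}
\end{theorem}

The proof is quantitative, and it also describes the large time behavior of solutions which do not decay in space.

\begin{theorem}\label{thm3}
Let $(\Bu,P,h)$ be a solution of \eqref{NS} for $t\geq0$ which satisfies \eqref{bounds} and one of the conditions (a), (b) of Theorem \ref{thm2}. There are positive constants $C$, $T_0$, $\delta_0$, depending only on $n$, $\sigma$, $M$ and $k$, such that for $t\geq T_0$
\begin{equation}\label{decay}
\sup_{y\in\R^d}\int_{t-1}^t\int_{|x-y|<1}\int_b^h|\nabla\Bu|^2\,dz\,dx\,ds\leq
\begin{cases}
C(\log t)^{-1/2}&\text{in case (a)},\\
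Ct^{-\delta_0}&\text{in case (b)}.
\end{cases}
\end{equation}
Moreover, $\sup_{|x-y|\leq1}|h(x,t)-h(y,t)|\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
In Theorems \ref{thm2} and \ref{thm3} the bottom need not be flat, asymptotically flat or periodic. Theorem \ref{thm3} is an a priori estimate. We do not claim that large data generate global solutions with uniform bounds, or that the rates are optimal.
\end{remark}

We now describe the proof. Let $Y(R)$ be the Dirichlet integral of $\Bu$ over $\{|x|<R,\ -R^2<t<0\}$. The local energy balance gives $Y(R)\leq CR^d$ for bounded solutions, and the aim is to show that $Y$ would have to grow faster for a nontrivial one. Growth estimates of this kind go back to work on Saint-Venant's principle \cite{Toupin}. Combined with the Bogovskii map to control the pressure, they were applied to steady flows in pipes by Ladyzhenskaya and Solonnikov \cite{LS} and in a rigid slab by Bang, Gui, Wang and Xie \cite{BGWX}. The logarithmic summation at the end of our proof for $n=3$ is a discrete form of the borderline argument in \cite{GS,BGWX}.

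With a free surface, the potential energy stored in a ball of radius $R$ can be of order $R^d$, so the energy balance alone does not suffice. We combine it with the mass balance $\partial_th+\nabla\cdot J=0$, where $J$ is the horizontal flux, and argue by compactness at large scales, as in \cite{AL}. Since the solution is large and the bottom is arbitrary, we do not try to identify an effective equation. Instead, we show that the dissipation controls both $J$ and the gradient of an averaged height. Passing to the limit in the energy balance, in the manner of the div-curl lemma \cite{Murat}, we find that the limiting height $w$ and flux $\hat J$ satisfy
\[
|\hat J|^2+|\nabla w|^2\leq-\Lambda\,\hat J\cdot\nabla w.
\]
As in the theory of quasiharmonic fields \cite{IS}, this means that $\hat J=-\mathcal A\nabla w$ for some measurable, uniformly elliptic matrix $\mathcal A$. The Nash--Moser theorem then supplies the additional power of $R$.

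Section \ref{Sec2} contains the notation and some preliminary lemmas. The pressure and the local energy are estimated in Section \ref{Sec3}. The Saint-Venant type estimate is proved in Section \ref{Sec4}, and the three theorems are deduced from it in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

In Sections \ref{Sec2}--\ref{Sec4}, $(\Bu,P,h)$ is a solution satisfying \eqref{bounds} for $x\in\R^d$ and $t\in[-T,0]$, where $T\geq4$ is large enough for the cylinders which appear. Constants depend only on $n$, $\sigma$, $M$, and on $k$ when a bound on $D_t^k\Bu$ is assumed. Let $B_R(y)$ be the ball in $\R^d$ with center $y$ and radius $R$, and let
\[
B_R=B_R(0),\qquad Q_R=B_R\times(-R^2,0).
\]
We write $\Ba=D_t\Bu$ and define the following functions of $(x,t)$:
\[
m=\Big(\int_b^h|\nabla\Bu|^2dz\Big)^{1/2},\qquad
\alpha=\Big(\int_b^h|\Ba|^2dz\Big)^{1/2},\qquad
J=\int_b^h\Bu'\,dz.
\]
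Set $\iota=1$ if $\sigma=0$ and $\iota=0$ if $\sigma>0$, and let
\[
Y(R)=\iint_{Q_R}m^2,\qquad Z(R)=\iint_{Q_R}m,\qquad A(R)=\iint_{Q_R}(\alpha^2+\iota m).
\]
The no-slip condition, the kinematic condition and the incompressibility give
\begin{equation}\label{mass}
\sup_{b<z<h}|\Bu|+|J|+|\partial_th|\leq Cm,\qquad \partial_th+\nabla\cdot J=0.
\end{equation}
Also $|\partial_th|\leq C$ by \eqref{bounds}. Let $\kappa\in\R$, and let $\BPhi$ be a Lipschitz vector field which vanishes on the bottom and for large $|x|$. Integration by parts in \eqref{NS} gives, at each time,
\begin{equation}\label{weak}
\int_{\Omega(t)}\big[\Ba\cdot\BPhi+2\D\Bu:\nabla\BPhi-(P-\kappa)\nabla\cdot\BPhi\big]
+\int_{\R^d}(h-\kappa-\sigma\cH)\,\BPhi|_{z=h}\cdot\BN\,dx=0.
\end{equation}

We fix a vertical cut-off function which is independent of time. Let $b_*$ be a mollification of $b$ at scale $1/(8M^2)$, so that $|b_*-b|\leq1/(8M)$. Let $\zeta_0$ be smooth, with $\zeta_0=0$ on $(-\infty,\frac14]$ and $\zeta_0=1$ on $[\frac34,\infty)$, and set
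\[
\zeta(x,z)=\zeta_0\big(M(z-b_*(x))\big).
\]
Then $\zeta=0$ near the bottom, $\zeta=1$ near the free surface, $\|\zeta\|_{C^2}\leq C$, and $\int_b^h\partial_z\zeta\,dz=1$.

For a ball $B\subset\R^d$ and a fixed time, let $\cC(B)=\{(x,z)\in\Omega(t):x\in B\}$. The first lemma provides the Bogovskii map and the Korn inequality on these columns.

\begin{lemma}\label{Bog}
Let $B$ be a ball with radius in $[1,2]$ and let $\cC=\cC(B)$.
\begin{enumerate}
\item[(a)] If $f\in L^2(\cC)$ has mean zero, there is $\BV\in H_0^1(\cC;\R^n)$ such that $\nabla\cdot\BV=f$ and $\|\BV\|_{H^1(\cC)}\leq C\|f\|_{L^2(\cC)}$.
\item[(b)] If $\Bv\in H^1(\cC;\R^n)$ vanishes on $\{z=b\}$, then $\|\nabla\Bv\|_{L^2(\cC)}\leq C\|\D\Bv\|_{L^2(\cC)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a bounded John domain the equation $\nabla\cdot\BV=f$ has a solution in $H^1_0$ with $\|\nabla\BV\|_{L^2}\leq C\|f\|_{L^2}$, where $C$ depends only on $n$ and the John constant \cite{ADM,DRS}. By \eqref{bounds}, the map $(x,s)\mapsto(x,b+s(h-b))$ from $B\times(0,1)$ onto $\cC$ is bi-Lipschitz with uniform constants. Hence the John and Poincar\'e constants of $\cC$ are uniformly bounded, and (a) follows.

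By duality, (a) gives $\|f\|_{L^2}\leq C\|\nabla f\|_{H^{-1}}$ for $f$ of mean zero. Every second derivative of $\Bv$ is a combination of first derivatives of $\D\Bv$. Thus there is an affine field $\boldsymbol\ell$ with skew-symmetric gradient such that $\|\Bv-\boldsymbol\ell\|_{H^1}\leq C\|\D\Bv\|_{L^2}$. Taking the trace on the bottom, we get
\[
\int_B|\boldsymbol\ell(x,b(x))|^2dx\leq C\|\D\Bv\|_{L^2}^2.
\]
The left side is at least $C^{-1}|\nabla\boldsymbol\ell|^2$. Otherwise the Arzel\`a--Ascoli theorem would give such a field with $|\nabla\boldsymbol\ell|=1$ which vanishes on a Lipschitz graph over a unit ball. This is impossible, because a nonzero skew-symmetric matrix has rank at least two. This proves (b).
\end{proof}

The second lemma is the theorem of Nash \cite{Nash} and Moser \cite{Moser}; see also \cite[Chapter III]{LSU}.

\begin{lemma}\label{NM}
Let $\mathcal A(x,t)$ be a measurable symmetric matrix with $\Lambda_0^{-1}I\leq\mathcal A\leq\Lambda_0I$. Suppose that $w,\nabla w\in L^2(Q_{1/8})$ and that $\partial_tw=\nabla\cdot(\mathcal A\nabla w)$ in the sense of distributions. There are $\gamma>0$ and $C$, depending only on $d$ and $\Lambda_0$, such that
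\[
\operatorname*{ess\,osc}_{Q_\rho}w\leq C\rho^\gamma\|w\|_{L^2(Q_{1/8})}\qquad\text{for }0<\rho\leq\tfrac1{16}.
\]
\end{lemma}

The hypotheses on the time dependence enter only through the next lemma. We label them as follows:
\begin{enumerate}
\item[$(\mathrm T)$] the solution is a traveling wave with $|c|\leq M$;
\item[$(\mathrm D_k)$] $|D_t^k\Bu|\leq M$, where $k\geq2$.
\end{enumerate}

\begin{lemma}\label{acc}
Under $(\mathrm T)$ or $(\mathrm D_k)$ one has $\alpha\leq C(1+m)$. Moreover, for $R\geq2M+2$ and $0<\tau\leq1$,
\[
\iint_{Q_{R/2}}\alpha^2\leq
\begin{cases}
CY(R)&\text{under }(\mathrm T),\\
C\tau^{-2}Y(R)+C\tau^{2k-2}R^{d+2}&\text{under }(\mathrm D_k),\\
CZ(R)&\text{under }(\mathrm D_2).
\end{cases}
\]
\end{lemma}

\begin{proof}
Under $(\mathrm T)$ we have $\Ba=((\Bu-(c,0))\cdot\nabla)\Bu$, so that $\alpha\leq2Mm$.

Assume $(\mathrm D_k)$. The flow of $\Bu$ maps the domains $\Omega(t)$ onto one another and preserves volume. Let $f(t)$ be the velocity of a fluid particle. Then $f'=\Ba$, $|f|\leq M$ and $|f^{(k)}|\leq M$. On an interval $I$ of length $\tau\leq1$, comparison of $f$ with its Taylor polynomial of degree $k-1$ gives
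\begin{equation}\label{Taylor}
\sup_I|f|+\tau\sup_I|f'|\leq C\tau^{-1}\int_I|f|+C\tau^k.
\end{equation}
With $\tau=1$ this shows that $|\Ba|\leq C$. In general it yields
\begin{equation}\label{int1}
\int_I|f'|^2\leq C\int_I\big(\tau^{-2}|f|^2+\tau^{2k-2}\big).
\end{equation}
Now let $k=2$, $|I|=1$ and $f\not\equiv0$ on $I$. We apply \eqref{Taylor} on subintervals of length $\tau$, where $\tau^3=M^{-1}\int_I|f|$. This gives $\sup_I|f||f'|\leq C\int_I|f|$. An integration by parts then shows that
\begin{equation}\label{int2}
\int_I|f'|^2\leq C\int_I|f|.
\end{equation}

Cover $(-R^2/4,0)$ by consecutive intervals $I\subset[-R^2,0]$ of length $\tau$, or of length one in the case of \eqref{int2}. A particle which visits $\{|x|<R/2\}$ during $I$ stays in $\{|x|<R\}$ during $I$. Integrating \eqref{int1} or \eqref{int2} over these particles, summing over $I$ and using \eqref{mass}, we obtain the last two estimates.
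\end{proof}

\section{Pressure and local energy estimates}\label{Sec3}

In this section we show that the pressure is nearly hydrostatic where the dissipation and the acceleration are small. We then derive the local energy inequality and the upper bound for $Y$.

\begin{lemma}\label{pres}
Let $B$ be a ball with radius in $[1,2]$. At a fixed time, let $P_B$ be the mean of $P$ over $\cC(B)$ and let $\lambda_B^2=\int_B(m^2+\alpha^2)\,dx$. Then
\[
\|P-P_B\|_{L^2(\cC(B))}\leq C\lambda_B,\qquad |P_B|\leq C(1+\lambda_B).
\]
\end{lemma}

\begin{proof}
For the first estimate, take $\kappa=P_B$ and $\BPhi=\BV$ in \eqref{weak}, where $\BV$ is given by Lemma \ref{Bog}(a) with $f=P-P_B$. This test field is admissible by density.

Next, let $f=f(x)$ be Lipschitz with compact support and take $\BPhi=f\zeta\Be_n$. Since $\int_b^h\partial_z\zeta\,dz=1$, we obtain, for every continuous function $p=p(x)$,
\begin{equation}\label{vert}
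\begin{aligned}
&\int_{\R^d}\Big[(h-p)f+\sigma\frac{\nabla h\cdot\nabla f}{|\BN|}\Big]\\
&\qquad=\int_{\Omega(t)}\big[(P-p)f\partial_z\zeta-f\zeta\,\Ba\cdot\Be_n-2\D\Bu:\nabla(f\zeta\Be_n)\big].
\end{aligned}
\end{equation}
Choose $p=P_B$, and let $f$ be a standard bump function supported in $B$ with $\int f=1$. The right side is then bounded by $C\lambda_B$, and the second estimate follows from \eqref{bounds}.
\end{proof}

Fix $\eta\in C_c^\infty(B_1)$ with $\eta\geq0$ and $\int\eta=1$. Define the averaged pressure
\[
\bar P(x,t)=\int_{\Omega(t)}\eta(x-y)\,\partial_z\zeta(y,z)\,P(y,z,t)\,dy\,dz.
\]
All error terms below are measured by the function $r\geq0$ given by
\[
r^2=m^2+\int_b^h|P-h|^2dz+|h-\bar P|^2+|\nabla\bar P|^2+\sigma|\nabla h|^2.
\]

\begin{lemma}\label{rem}
There is $\varepsilon>0$ such that, for $R\geq3$ and at every time,
\begin{equation}\label{r1}
\int_{B_R}r^2\leq C\int_{B_{2R}}(m^2+\alpha^2+\iota m)+Ce^{-\varepsilon R}.
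\end{equation}
In particular,
\begin{equation}\label{r2}
\iint_{Q_R}r^2\leq C\big(Y(2R)+A(2R)+1\big).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. The averaged pressure.} Let $B=B_2(y)$ and $x\in B_1(y)$. The kernel in the definition of $\bar P(x)$ is bounded together with its $x$-derivatives, is supported in $\cC(B)$, and has integral one. By Lemma \ref{pres},
\[
|\bar P(x)-P_B|+|\nabla\bar P(x)|\leq C\lambda_B.
\]
Set $g=h-\bar P$ and
\[
q^2=m^2+\alpha^2+\int_b^h|P-\bar P|^2dz+|\nabla\bar P|^2.
\]
Cover $B_{2R-2}$ by unit balls centered in it whose doubles have bounded overlap. Using Lemma \ref{pres} again, we get
\begin{equation}\label{q}
\int_{B_{2R-2}}q^2\leq C\int_{B_{2R}}(m^2+\alpha^2),\qquad
\int_{B_{2R-2}}g^2\leq CR^d+C\int_{B_{2R}}(m^2+\alpha^2).
\end{equation}

{\it Step 2. The free surface.} Let $\chi\geq0$ be Lipschitz with compact support, and take $p=\bar P$ and $f=\chi^2g$ in \eqref{vert}. The right side is at most $C\int(q|f|+m|\nabla f|)$, and
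\[
\nabla f=\chi^2(\nabla h-\nabla\bar P)+2\chi g\nabla\chi.
\]
Therefore
\[
\int\chi^2\big(g^2+\sigma|\nabla h|^2\big)\leq C\int\Big[\chi^2q|g|+\big(m+\sigma|\nabla h|\big)\big(\chi^2q+\chi|g||\nabla\chi|\big)+\chi^2m|\nabla h|\Big].
\]
If $\sigma>0$, we apply Young's inequality to every term. If $\sigma=0$, we use $|\nabla h|\leq M$ in the last one. In both cases
\begin{equation}\label{g}
\int\chi^2\big(g^2+\sigma|\nabla h|^2\big)\leq C\int\big[\chi^2(q^2+\iota m)+g^2|\nabla\chi|^2\big].
\end{equation}
Now choose
\[
\chi(x)=e^{-\varepsilon(|x|-R)_+}\min\{1,(2R-2-|x|)_+\}.
\]
Then $\chi=1$ on $B_R$, $\chi=0$ outside $B_{2R-2}$, and $|\nabla\chi|\leq\varepsilon\chi+e^{-\varepsilon(R-3)}$. For small $\varepsilon$, the contribution of $\varepsilon\chi$ is absorbed by the left side of \eqref{g}. The remaining terms are bounded by \eqref{q}. Since $R^de^{-2\varepsilon R}\leq Ce^{-\varepsilon R}$ and $r^2\leq C(q^2+g^2+\sigma|\nabla h|^2)$, this proves \eqref{r1}. Integration in time gives \eqref{r2}.
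\end{proof}

The bound for $\nabla\bar P$ involves the acceleration, which may be much larger than $m$. This is removed by averaging also in time. Fix $\varrho\in C_c^\infty(B_1\times(0,1))$ with $\varrho\geq0$ and $\iint\varrho=1$, and let
\[
\Pi=(h-\sigma\cH)*\varrho,
\]
where the convolution is taken in $(x,t)$.

\begin{lemma}\label{Pi}
One has
\[
|\nabla\Pi(y,s)|\leq C\int_{s-1}^s\int_{B_1(y)}m\,dx\,dt,\qquad
\|h-\Pi\|_{L^2(Q_R)}\leq C\|r\|_{L^2(Q_{R+1})}.
\]
\end{lemma}

\begin{proof}
Let $\xi(x,t)=\varrho(y-x,s-t)$ and $1\leq i\leq d$. The field
\[
\BPhi=\partial_z(\xi\zeta)\Be_i-\partial_{x_i}(\xi\zeta)\Be_n
\]
is divergence free, vanishes near the bottom, and satisfies $\BPhi\cdot\BN=-\partial_{x_i}\xi$ on the free surface. We integrate \eqref{weak} in time and use the transport theorem to move $D_t$ onto $\BPhi$. This gives
\[
\partial_{y_i}\Pi(y,s)=\int_{s-1}^s\int_{\Omega(t)}\big(\Bu\cdot D_t\BPhi-2\D\Bu:\nabla\BPhi\big).
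\]
Since $|D_t\BPhi|+|\nabla\BPhi|\leq C$, the first estimate follows from \eqref{mass}.

For $|y|\leq1$ and $0\leq s\leq1$ we have
\[
\|h-h(\cdot-y,\cdot-s)\|_{L^2(Q_R)}\leq2\|h-\bar P\|+\|\nabla\bar P\|+\|\partial_th\|,
\]
where the norms on the right are taken in $L^2(Q_{R+1})$. Moreover, $|\cH*\varrho|\leq|\nabla h|*|\nabla\varrho|$. Together with \eqref{mass}, these inequalities give the second estimate.
\end{proof}

\begin{lemma}\label{energy}
There is $c_0>0$ such that, for every $\kappa\in\R$ and every smooth $\chi(x,t)$ with compact support in $\R^d\times(-T,0]$,
\begin{equation}\label{E}
\begin{aligned}
c_0\iint\chi^2m^2\leq{}&\iint\Big[\frac12(h-\kappa)^2\partial_t(\chi^2)+(h-\kappa)J\cdot\nabla(\chi^2)\Big]\\
&+C\iint\big(|\chi\partial_t\chi|+|\nabla\chi|^2\big)r^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take $\BPhi=\phi\Bu$ in \eqref{weak}, where $\phi=\chi^2$. On the free surface $\BPhi\cdot\BN=\phi\,\partial_th$, and
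\[
-\int_{\R^d}\cH\phi\,\partial_th=\int_{\R^d}\Big[\phi\,\partial_t(|\BN|-1)+\partial_th\frac{\nabla h\cdot\nabla\phi}{|\BN|}\Big].
\]
Using the transport theorem for the term $\Ba\cdot\phi\Bu$, we obtain
\begin{equation}\label{balance}
\frac{d}{dt}\int_{\R^d}\phi e+2\int_{\Omega(t)}\phi|\D\Bu|^2=\int_{\R^d}\big(e\,\partial_t\phi+F\cdot\nabla\phi\big).
\end{equation}
Here $e=\frac12(h-\kappa)^2+e_1$ and $F=(h-\kappa)J+F_1$, with
\begin{align*}
e_1&=\frac12\int_b^h|\Bu|^2dz+\sigma(|\BN|-1),\\
F_1&=\int_b^h\Big[\Big(P-h+\frac12|\Bu|^2\Big)\Bu'-2(\D\Bu\,\Bu)'\Big]dz-\sigma\,\partial_th\frac{\nabla h}{|\BN|}.
\end{align*}
By \eqref{bounds} and \eqref{mass}, $0\leq e_1\leq Cr^2$ and $|F_1|\leq Crm$. Lemma \ref{Bog}(b), applied to $\chi\Bu$ and summed over a covering by unit balls, gives
\[
\int_{\R^d}\chi^2m^2\leq C\int_{\Omega(t)}\chi^2|\D\Bu|^2+C\int_{\R^d}|\nabla\chi|^2m^2.
\]
We integrate \eqref{balance} in time and drop the nonnegative term at $t=0$. Since $|F_1\cdot\nabla\phi|\leq C|\chi|m\,|\nabla\chi|r$, Young's inequality yields \eqref{E}.
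\end{proof}

\begin{lemma}\label{upper}
Assume $(\mathrm T)$ or $(\mathrm D_k)$. If $R\geq3$ and $T\geq25R^2$, then $Y(R)\leq CR^d$.
\end{lemma}

\begin{proof}
{\it Step 1. Unit cylinders.} Let $1\leq s<s'\leq2$. We use \eqref{balance} with $\kappa=0$ and a function $\phi$ which equals one on $Q_s$, vanishes for $|x|\geq s'$ and near $t=-s'^2$, and satisfies $|\partial_t\phi|+|\nabla\phi|\leq C/(s'-s)$. By \eqref{bounds},
\[
e\leq C,\qquad |F|\leq C\Big(1+m+\int_b^h|P|\,dz\Big).
\]
Apply Lemma \ref{Bog}(b) on $B_s$ and Lemma \ref{pres} on $B_{s'}$, and recall that $\alpha\leq C(1+m)$. We find
\[
Y(s)\leq\frac{C}{s'-s}\big(1+Y(s')^{1/2}\big)\leq\frac12Y(s')+\frac{C}{(s'-s)^2}.
\]
Since $Y(2)$ is finite, iteration along $s_i=2-(3/4)^i$ gives $Y(1)\leq C$. The same bound holds on translated unit cylinders. Hence $Y(4R)+A(4R)\leq CR^{d+2}$.

{\it Step 2. Large cylinders.} In \eqref{E} take $\kappa=0$ and a cut-off function between $Q_R$ and $Q_{2R}$ with $|\partial_t\chi|+|\nabla\chi|^2\leq CR^{-2}$. By \eqref{r2} and Step 1,
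\[
c_0\iint\chi^2m^2\leq CR^d+\frac CR\iint\chi m\leq CR^d+\frac{c_0}{2}\iint\chi^2m^2.
\]
This proves the lemma.
\end{proof}

\section{A Saint-Venant type estimate on parabolic cylinders}\label{Sec4}

The following proposition is the central estimate of the paper. Up to an error term, it says that $R^{-d}Y(R)$ increases by a fixed factor from one scale to the next. Only the bounds \eqref{bounds} are needed.

\begin{proposition}\label{SV}
There are $\theta\in(0,\frac1{32})$ and $C_0\geq1$, depending only on $n$, $\sigma$ and $M$, such that
\begin{equation}\label{SVineq}
Y(\theta R)\leq\frac14\theta^dY(R)+C_0R^{-2}\big(A(R/2)+1\big)
\end{equation}
whenever $R\geq C_0$ and $T\geq R^2$.
\end{proposition}

\begin{proof}
The number $\theta$ is fixed in Step 4. No constant $C$ in the proof depends on it.

{\it Step 1. Rescaling.} Suppose that no $C_0$ works for this $\theta$. Then there are radii $R_j\geq j$ and solutions satisfying \eqref{bounds}, possibly over different bottoms, such that
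\begin{equation}\label{contra}
Y_j(\theta R_j)>\frac14\theta^dY_j(R_j)+jR_j^{-2}\big(A_j(R_j/2)+1\big).
\end{equation}
Let $\mu_j^2=R_j^{-d}Y_j(R_j)>0$, and let $\kappa_j$ be the mean of $h_j$ over $Q_{R_j/8}$. Define functions of $(x,t)$ by
\[
w_j=\frac{h_j-\kappa_j}{\mu_j},\quad v_j=\frac{\Pi_j-\kappa_j}{\mu_j},\quad \hat r_j=\frac{r_j}{\mu_j},\quad \hat m_j=\frac{R_jm_j}{\mu_j},\quad \hat J_j=\frac{R_jJ_j}{\mu_j},
\]
where the right sides are evaluated at $(R_jx,R_j^2t)$. By \eqref{contra} and \eqref{mass},
\begin{equation}\label{norm}
\iint_{Q_1}\hat m_j^2=1,\qquad \iint_{Q_\theta}\hat m_j^2>\frac14\theta^d,
\end{equation}
and
\begin{equation}\label{massj}
\partial_tw_j+\nabla\cdot\hat J_j=0,\qquad|\hat J_j|\leq C\hat m_j.
\end{equation}
The inequality \eqref{contra} also gives $A_j(R_j/2)+1\leq j^{-1}R_j^{d+2}\mu_j^2$. Hence, by \eqref{r2},
\begin{equation}\label{rsmall}
\iint_{Q_{1/4}}\hat r_j^2\leq C\big(R_j^{-2}+j^{-1}\big)\to0.
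\end{equation}
Let $\tilde m_j(x,t)$ be the mean of $\hat m_j$ over $B_{1/R_j}(x)\times(t-R_j^{-2},t)$. Lemma \ref{Pi} and \eqref{rsmall} show that
\begin{equation}\label{vj}
|\nabla v_j|\leq C\tilde m_j\ \text{ in }Q_{1/5},\qquad \|w_j-v_j\|_{L^2(Q_{1/5})}\to0.
\end{equation}
In particular, $\|\nabla v_j\|_{L^2(Q_{1/5})}\leq C$ for large $j$.

{\it Step 2. Strong convergence of the heights.} Write $Q=Q_{1/8}$. For $0<s\leq\frac1{20}$, let $\eta_s=s^{-d}\eta(\cdot/s)$ and $w_j^s=w_j*\eta_s$, where the convolution is in $x$ only. By \eqref{vj},
\begin{equation}\label{moll}
\limsup_{j\to\infty}\|w_j-w_j^s\|_{L^2(Q)}\leq Cs.
\end{equation}
For fixed $s$, the derivatives
\[
\partial_tw_j^s=-\nabla\cdot(\hat J_j*\eta_s),\qquad \nabla w_j^s=\nabla v_j*\eta_s+(w_j-v_j)*\nabla\eta_s
\]
are bounded in $L^2(Q)$ by $C/s$ for large $j$. Since $w_j$ has mean zero on $Q$, the Poincar\'e inequality and \eqref{moll} with $s=\frac1{20}$ give $\limsup\|w_j\|_{L^2(Q)}\leq C$. For each $s$, the sequence $w_j^s$ is precompact in $L^2(Q)$ by Rellich's theorem. By \eqref{moll}, so is $w_j$.

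Along a subsequence, $w_j$ and $v_j$ converge strongly in $L^2(Q)$ to a function $w$, while $\hat J_j\rightharpoonup\hat J$ and $\hat m_j\rightharpoonup\hat m$ weakly in $L^2(Q)$. The averages $\tilde m_j$ also converge weakly to $\hat m$. It follows from \eqref{massj} and \eqref{vj} that
\begin{equation}\label{limit}
\|w\|_{L^2(Q)}\leq C,\qquad\partial_tw+\nabla\cdot\hat J=0,\qquad|\hat J|+|\nabla w|\leq C\hat m\quad\text{in }Q.
\end{equation}

{\it Step 3. The limit equation.} Let $\kappa\in\R$, and let $\chi$ be smooth with compact support in $B_{1/8}\times(-\frac1{64},0]$. Apply \eqref{E} with the constant $\kappa_j+\mu_j\kappa$ and the function $\chi(x/R_j,t/R_j^2)$, and divide by $R_j^d\mu_j^2$. The last term tends to zero by \eqref{rsmall}. The other terms on the right converge, because $w_j$ converges strongly. Thus
\begin{equation}\label{Elimit}
\begin{aligned}
c_0\iint\chi^2\hat m^2&\leq c_0\limsup_{j\to\infty}\iint\chi^2\hat m_j^2\\
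&\leq\iint\Big[\frac12(w-\kappa)^2\partial_t(\chi^2)+(w-\kappa)\hat J\cdot\nabla(\chi^2)\Big].
\end{aligned}
\end{equation}
Since $w$, $\nabla w$ and $\hat J$ belong to $L^2(Q)$, mollification of the equation in \eqref{limit} shows that
\[
\partial_t\Big(\frac{w^2}{2}\Big)+\nabla\cdot(w\hat J)=\hat J\cdot\nabla w
\]
in the sense of distributions. For $\kappa=0$ and $\chi\in C_c^\infty(Q)$, the right side of \eqref{Elimit} therefore equals $-\iint\chi^2\hat J\cdot\nabla w$. Hence $c_0\hat m^2\leq-\hat J\cdot\nabla w$ almost everywhere. By \eqref{limit}, there is $\Lambda=\Lambda(n,\sigma,M)\geq1$ such that
\begin{equation}\label{qh}
|\hat J|^2+|\nabla w|^2\leq-\Lambda\,\hat J\cdot\nabla w\quad\text{a.e. in }Q.
\end{equation}

Let $G=-\hat J-\frac1{2\Lambda}\nabla w$. By \eqref{qh},
\[
G\cdot\nabla w\geq\frac1{2\Lambda}\big(|\hat J|^2+|\nabla w|^2\big)\geq\frac1{4\Lambda}|G|^2.
\]
Where $\nabla w\neq0$, define
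\[
\mathcal A=\frac1{2\Lambda}I+\frac{G\otimes G}{G\cdot\nabla w}.
\]
Where $\nabla w=0$ we have $\hat J=0$ by \eqref{qh}, and we set $\mathcal A=I$. Then $\mathcal A$ is measurable and symmetric, $\frac1{2\Lambda}I\leq\mathcal A\leq5\Lambda I$, and $\hat J=-\mathcal A\nabla w$. Consequently
\[
\partial_tw=\nabla\cdot(\mathcal A\nabla w)\quad\text{in }Q.
\]

{\it Step 4. Conclusion.} By Lemma \ref{NM}, there is $\kappa\in\R$ such that $|w-\kappa|\leq C\theta^\gamma$ almost everywhere in $Q_{2\theta}$. Use this $\kappa$ in \eqref{Elimit}, together with a cut-off function $\chi$ between $Q_\theta$ and $Q_{2\theta}$ satisfying $|\partial_t\chi|+|\nabla\chi|^2\leq C\theta^{-2}$. Writing $\ell=\limsup\iint\chi^2\hat m_j^2$, we obtain
\[
c_0\ell\leq C\theta^{d+2\gamma}+C\theta^{\gamma-1}\iint\chi\hat m\leq C\theta^{d+2\gamma}+C\theta^{\frac d2+\gamma}\ell^{1/2}.
\]
Thus $\ell\leq C_*\theta^{d+2\gamma}$, where $C_*$ and $\gamma$ depend only on $n$, $\sigma$ and $M$. On the other hand, $\ell\geq\frac14\theta^d$ by \eqref{norm}. This is a contradiction if $\theta$ is chosen so that $C_*\theta^{2\gamma}<\frac14$.
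\end{proof}

\section{Liouville-type theorems and uniform decay}\label{Sec5}

We first iterate Proposition \ref{SV}, starting from the upper bound of Lemma \ref{upper}.

\begin{proposition}\label{iter}
Let $(\Bu,P,h)$ be a solution on the time interval $[-25L^2,0]$ which satisfies \eqref{bounds}. There are constants $\delta>0$ and $L_0$ such that the following statements hold for $L\geq L_0$.
\begin{enumerate}
\item[(i)] If $\sigma>0$, and either $(\mathrm T)$ holds or $(\mathrm D_k)$ holds with $k>\frac{n+1}2$, then $Y(L^\delta)\leq CL^{-\delta}$.
\item[(ii)] If $n=2$, and $(\mathrm T)$ or $(\mathrm D_2)$ holds, then $Y(L^\delta)\leq CL^{-\delta}$.
\item[(iii)] If $n=3$, and $(\mathrm T)$ or $(\mathrm D_2)$ holds, then $Y(L^{\delta/2})\leq C(\log L)^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1. The error term.} Let $\nu=1$ in cases (i) and (ii), and $\nu=0$ in case (iii). We claim that there is a constant $R_1$ such that
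\begin{equation}\label{rec}
Y(\theta R)\leq\frac12\theta^dY(R)+CR^{-\nu}\qquad\text{for }R_1\leq R\leq L.
\end{equation}

In case (i) we have $\iota=0$. Under $(\mathrm T)$, Lemma \ref{acc} gives $A(R/2)\leq CY(R)$, and \eqref{rec} follows from \eqref{SVineq} for large $R$. Under $(\mathrm D_k)$, we take $\tau=K/R$ in Lemma \ref{acc}, where $R\geq K$, and find
\[
R^{-2}A(R/2)\leq CK^{-2}Y(R)+CK^{2k-2}R^{d+2-2k}.
\]
Since $2k\geq d+3$, a large fixed $K$ gives \eqref{rec}.

In cases (ii) and (iii), Lemma \ref{acc} gives $A(R/2)\leq C(Y(R)+Z(R))$. Hence, for large $R$,
\begin{equation}\label{recZ}
Y(\theta R)\leq\frac13\theta^dY(R)+CR^{-2}\big(Z(R)+1\big).
\end{equation}
By the Cauchy--Schwarz inequality, $R^{-2}Z(R)\leq CR^{\frac d2-1}Y(R)^{1/2}$. Since $\nu=2-d$ in these cases, \eqref{rec} follows from Young's inequality.

{\it Step 2. Proof of (i) and (ii).} Define $\beta>0$ by $\theta^\beta=\frac12$. Given $\rho\in[R_1,L]$, choose $j\geq0$ with $\theta^{j+1}L<\rho\leq\theta^jL$. We apply \eqref{rec} $j$ times and use the bound $Y(L)\leq CL^d$ of Lemma \ref{upper}. This gives
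\[
Y(\rho)\leq C2^{-j}(\theta^jL)^d+C\rho^{-\nu}\leq C\rho^{d+\beta}L^{-\beta}+C\rho^{-\nu}.
\]
With $\delta=\beta/(d+1+\beta)$ and $\rho=L^\delta$, we obtain
\begin{equation}\label{first}
Y(L^\delta)\leq CL^{-\nu\delta}.
\end{equation}
This proves (i) and (ii).

{\it Step 3. Proof of (iii).} Now $d=2$. Let $S_i=\theta^iL^\delta$, and let $N$ be the largest integer with $S_N\geq L^{\delta/2}$. For large $L$ we have $N\geq C^{-1}\log L$, and $Y(S_0)\leq C$ by \eqref{first}. Sum \eqref{recZ} over $R=S_0,\dots,S_{N-1}$ and absorb the terms $\frac13\theta^2Y(S_i)$ with $i\geq1$. This gives
\[
\sum_{i=1}^NY(S_i)\leq C+C\iint_{Q_{S_0}}mW,\qquad W=\sum_{i=0}^{N-1}S_i^{-2}\mathbf 1_{Q_{S_i}}.
\]
At each point $W$ is a geometric sum, so $W^2\leq C\sum_{i<N}S_i^{-4}\mathbf 1_{Q_{S_i}}$. Since $|Q_{S_i}|=\pi S_i^4$, we have $\iint W^2\leq CN$. Therefore
\[
N\,Y(L^{\delta/2})\leq\sum_{i=1}^NY(S_i)\leq C+CY(S_0)^{1/2}N^{1/2}\leq CN^{1/2},
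\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
For a traveling wave we increase $M$ so that $|c|\leq M$. In every case of the two theorems, Proposition \ref{iter} then applies for all large $L$. Letting $L\to\infty$, we find that $\nabla\Bu=0$ for $t\leq0$, and so $\Bu=0$ by the no-slip condition.

Thus $m=\alpha=0$, and letting $R\to\infty$ in \eqref{r1} gives $r=0$. This means that $P=h=\bar P$ and $\nabla\bar P=0$. Finally, $\partial_th=0$ by the kinematic condition. Hence the solution is at rest for $t\leq0$, and a traveling wave is then at rest for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Given $y\in\R^d$ and a large time $t$, we move the point $(y,t)$ to the origin. This does not affect \eqref{bounds}. Proposition \ref{iter} with $L=\sqrt t/5$ gives \eqref{decay}, with $\delta_0=\delta/2$.

All the limits in the rest of the proof are taken as $t\to\infty$ and are uniform in $y$. Fix $\rho\geq M+3$. Proposition \ref{iter} shows that $Y(4\rho)\to0$, and hence $Z(2\rho)\to0$. Since $\tau$ is arbitrary in Lemma \ref{acc}, also $A(2\rho)\to0$. By \eqref{r1},
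\[
\limsup_{t\to\infty}\iint_{Q_2}r^2\leq Ce^{-\varepsilon\rho}.
\]
As $\rho$ is arbitrary, $\iint_{Q_2}r^2\to0$. Let $h_{B_2}$ denote the mean of $h$ over $B_2$ at each time. The Poincar\'e inequality for $\bar P$ gives
\[
\iint_{Q_2}|h-h_{B_2}|^2\leq C\iint_{Q_2}\big(|h-\bar P|^2+|\nabla\bar P|^2\big)\to0.
\]
The function $h-h_{B_2}$ is Lipschitz in space and time with a uniform constant, so it tends to zero uniformly on $\overline{Q_2}$. This proves the last assertion of the theorem.
\end{proof}

\end{document}
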